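\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newtheorem{problem}{Problem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}

\title{Second order regularity of the $p-$Bergman kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p<\infty$, we prove that the $p-$Bergman kernel $K_p(z)$ of any bounded domain is twice differentiable at every point and that the off-diagonal kernel $K_p(\zeta,z)$ is differentiable. We compute the Hessian and estimate the Levi form of $\log K_p$ from both sides. If $1<p<2$, then $K_p$ is $C^2$ on hyperconvex domains and on planar domains. On the other hand, for every $p\ge1$, $p\neq2$, and every $n\ge2$ there is a bounded domain in $\C^n$ on which $K_p$ is not $C^2$. It can be taken hyperconvex when $p>2$, and for $p=1$ even twice differentiability can fail. In particular, the $C^{1,1}$ theorem of Chen and Xiong is optimal on the H\"older scale.
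\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Functions defined by extremal problems can often be shown to be of class $C^{1,1}$, but what happens at the next step depends on the problem. The pluricomplex Green function of a strongly pseudoconvex domain need not be $C^2$ up to the boundary (Bedford-Demailly \cite{BD}). The plane shadow of a smooth convex body in $\mathbb R^3$ has a twice differentiable boundary which need not be $C^2$ (Kiselman \cite{Ki}). The Teichm\"uller distance, which comes from an $L^1$ problem for quadratic differentials, is $C^2$ off the diagonal (Rees \cite{Re}). In this paper we examine this step for the $p-$Bergman kernel.

Let $\Omega\subset\C^n$ be a bounded domain, $1\le p<\infty$, and let $A^p(\Omega)$ be the space of holomorphic functions in $L^p(\Omega)$. Among all $f\in A^p(\Omega)$ with $f(z)=1$ there is exactly one of least norm, which we denote by $m_z=m_p(\cdot,z)$. The $p-$Bergman kernel and its off-diagonal version are
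\[
K_p(z):=\|m_z\|_p^{-p}=\sup_{f\ne0}\frac{|f(z)|^p}{\|f\|_p^p},\qquad K_p(\zeta,z):=K_p(z)\,m_z(\zeta).
\]
While $K_2$ is real-analytic, Chen-Zhang \cite{CZ} found that $K_p$ need not be. They proved that $K_p(\zeta,\cdot)$ is H\"older continuous of order $1/2$ for $p>1$, and Li \cite{Li} raised the order to $1-\varepsilon$. Chen-Xiong first obtained $K_p\in C^{1,1/2}_{\rm loc}$ in \cite{CX1}. In \cite{CX2} they showed that $K_p(\zeta,\cdot)$ is locally Lipschitz for $p>1$ and that
\[
K_p\in C^{1,1}_{\rm loc}(\Omega),\qquad 1\le p<\infty.
\]
To our knowledge nothing stronger has been proved since. The same regularity was later established for kernels attached to a functional (Bao-Guan-Sun \cite{BGS}), and for the limit $p\to0$ on pseudoconvex domains (Chen-Yang \cite{CY}). Problem 1 of \cite{CX2} asks for the true interior regularity of $K_p$, and \S\,5 of that paper singles out the differentiability of $K_p(\zeta,\cdot)$ as a major difficulty. Thus one is led to

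\begin{problem}\label{pr:C2}
Is $K_p$ twice differentiable at every point? Is it of class $C^2$?
\end{problem}

To state the answer we need some notation. Let $1<p<\infty$ and $z\in\Omega$. Then $d\nu_z:=K_p(z)|m_z|^p\,dV$ is a probability measure. For holomorphic $g$ put
\[
\|g\|_z^2:=\int_\Omega\Big|\frac g{m_z}\Big|^2d\nu_z,\qquad
Q_z(g):=\int_\Omega\Big\{(p-1)\Big(\re\frac g{m_z}\Big)^2+\Big(\im\frac g{m_z}\Big)^2\Big\}d\nu_z .
\]
Let $H_z$ be the completion of $\{g\in A^p(\Omega):g(z)=0,\ \|g\|_z<\infty\}$ with respect to $\|\cdot\|_z$. It is a Hilbert space of holomorphic functions. We identify $X\in\C^n$ with $\sum X_j\partial/\partial\zeta_j$ and set
\begin{equation}\label{eq:sigma}
\sigma(z;X):=\max_{g\in H_z}\left\{2\re Xg(z)-Q_z(g)\right\}.
\end{equation}
The maximum is attained at a unique function $g_{z,X}$.

\begin{theorem}\label{th:Main}
Let $\Omega$ be any bounded domain and $1<p<\infty$. Then $K_p(\zeta,z)$ is differentiable at every point of $\Omega\times\Omega$, and $K_p(z)$ is twice differentiable at every point of $\Omega$. Moreover, for real $t$,
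\begin{align}
\frac{d}{dt}\Big|_{t=0}m_{z+tX}&=g_{z,X}-(Xm_z)(z)\,m_z,\label{eq:first}\\
\frac{d^2}{dt^2}\Big|_{t=0}\log K_p(z+tX)&=p\re\,(X^2\log m_z)(z)+p\,\sigma(z;X).\label{eq:second}
\end{align}
\end{theorem}

Here twice differentiable means that the gradient is differentiable in the sense of Fr\'echet. Neither the conclusion nor the range of $p$ can be improved in the obvious way.

\begin{theorem}\label{th:irregular}
Let $n\ge2$.
\begin{enumerate}
\item[$(1)$] There is a bounded domain in $\C^n$ on which $K_1$ fails to be twice differentiable at some point.
\item[$(2)$] For each $1<p<2$ there is a bounded domain in $\C^n$ on which $K_p$ is not $C^2$.
\item[$(3)$] For each $p>2$ there is a bounded hyperconvex domain in $\C^n$ on which $K_p$ is not $C^2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The functions in Corollary 1.5 of \cite{CX2} are, up to factors $\pm i$, the first partial derivatives of $K_1$. By $(1)$, the differentiability stated there has to be read as holding almost everywhere.
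\end{remark}

The examples in $(2)$ cannot be hyperconvex, in view of the next result.

\begin{theorem}\label{th:C2}
Let $1<p\le2$ and let $\Omega$ be a bounded pseudoconvex domain. Suppose that there are a negative smooth plurisubharmonic (psh) function $\rho$ on $\Omega$ and a pluripolar set $P\subset\partial\Omega$ such that $\rho$ tends to $0$ at every point of $\partial\Omega\setminus P$. Then $K_p(\cdot)\in C^2(\Omega)$ and $K_p(\cdot,\cdot)\in C^1(\Omega\times\Omega)$.
\end{theorem}

The hypothesis holds on hyperconvex domains, with $P=\emptyset$ (cf. \cite{KR}). It also holds on every bounded planar domain: take $\rho=e^{2G}-1$, where $G$ is a negative Green function, and use Kellogg's theorem (cf. \cite{Ra}). Together, these theorems give

\begin{corollary}
Let $n\ge2$.
\begin{enumerate}
\item[$(1)$] $K_p$ is everywhere twice differentiable on all bounded domains in $\C^n$ if and only if $p>1$.
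\item[$(2)$] $K_p$ is $C^2$ on all bounded domains in $\C^n$ if and only if $p=2$.
\item[$(3)$] For $p>1$, $K_p$ is $C^2$ on all bounded hyperconvex domains in $\C^n$ if and only if $p\le2$.
\end{enumerate}
\end{corollary}

The examples are detected by an estimate for the Levi form. Define
\[
\beta_p(z;X):=\sup\{|Xg(z)|:g\in H_z,\ \|g\|_z\le1\},
\]
and let $B_p(z;X):=K_p(z)^{-1/p}\sup\{|Xf(z)|:f(z)=0,\ \|f\|_p\le1\}$ be the $p-$Bergman metric.

\begin{theorem}\label{th:Levi}
Let $1<p<\infty$ and $1/p+1/q=1$. At every $z\in\Omega$,
\begin{equation}\label{eq:Levi}
\beta_p(z;X)^2\le\ddb\log K_p(z;X)\le\frac{pq}4\,\beta_p(z;X)^2 .
\end{equation}
Moreover $\beta_p\le B_p$ for $p\le2$, and $\beta_p\ge B_p$ for $p\ge2$.
\end{theorem}

In particular, $\ddb\log K_p\le\frac{pq}4B_p^2$ for $1<p<2$. Theorem 1.2 of \cite{CX2} gives, almost everywhere, a bound with the same constant in terms of another metric, and its relation to $B_p$ is left open there. For $p>2$ the left inequality contains the lower bound $B_p^2$ of \cite{CZ}.

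We do not settle the following cases.

\begin{problem}
Is $K_p$ of class $C^2$ on every bounded pseudoconvex domain when $1\le p<2$? Is it of class $C^2$ on planar domains, or on smooth strongly pseudoconvex domains, when $p>2$?
\end{problem}

Our starting point is the reproducing formula of \cite{CZ}. The $L^2$ space with weight $|m_z|^{p-2}$ was brought into the subject in \cite{CX1,CX2}. The proof of Theorem \ref{th:Main} sharpens the Lipschitz estimate of \cite{CX2} by passing to the limit in rescaled extremal problems, an idea familiar from second order epi-differentiation in convex analysis (cf. \cite{Ro}). For Theorem \ref{th:C2} we use the Donnelly-Fefferman estimate in the way Chen \cite{Ch} did for weighted Bergman kernels on hyperconvex domains, with a second cut-off near the zeros of $m_z$. The examples rest on two mechanisms. For $p<2$, the space $H_z$ effectively shrinks when a zero of $m_z$ passes through a small concentration of mass. For $p>2$, it effectively grows when a residue of $m_z$ vanishes.

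\section{Preliminaries}\label{sec:pre}

\subsection{Weighted kernels}
By a \emph{weight} on a domain $\Omega\subset\C^n$ we mean an integrable function $\omega$ which is locally bounded below by positive constants. Replacing $dV$ by $d\mu=\omega\,dV$ in the definitions above, we get $A^p=A^p(\Omega,\omega)$, $K_p$, $m_z$, $\nu_z$, $H_z$ and so on. Sections \ref{sec:pre}--\ref{sec:Levi} are written in this generality, so Theorems \ref{th:Main} and \ref{th:Levi} hold for weighted kernels too. We give $\mathcal O(\Omega)$ the topology of locally uniform convergence.

The next lemma is contained in \cite{CZ} when $\omega=1$.

\begin{lemma}\label{lm:basic}
Let $1\le p<\infty$. The minimizer $m_z$ exists and is unique. The function $K_p$ and the map $z\mapsto m_z\in\mathcal O(\Omega)$ are continuous, and
\begin{equation}\label{eq:RPF}
f(z)=K_p(z)\int_\Omega|m_z|^{p-2}\,\overline{m_z}\,f\,d\mu=\int_\Omega\frac f{m_z}\,d\nu_z,\qquad f\in A^p.
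\end{equation}
\end{lemma}

\begin{proof}
Existence follows from Montel's theorem and Fatou's lemma. If $f,g$ are minimizers, then so is $(f+g)/2$, whence $|f+g|=|f|+|g|$. Thus $f/g$ is real near $z$, and $f=g$. If $z_k\to z$, the competitors $m_z/m_z(z_k)$ show that $\limsup\|m_{z_k}\|_p\le\|m_z\|_p$. By Fatou's lemma and uniqueness, $m_{z_k}\to m_z$ and $\|m_{z_k}\|_p\to\|m_z\|_p$. Finally, \eqref{eq:RPF} says that $\|m_z+t(f-f(z)m_z)\|_p^p$ is stationary at $t=0\in\C$.
\end{proof}

\subsection{Some inequalities}
For $w\in\C$ put $F(w):=|1+w|^p-1-p\re w\ge0$. Then
\begin{equation}\label{eq:F0}
F(w)=\frac p2\left\{(p-1)(\re w)^2+(\im w)^2\right\}+O(|w|^3),\qquad w\to0.
\end{equation}
If $p>1$, then $F$ vanishes only at $0$ and behaves like $|w|^p$ at infinity, so that
\begin{equation}\label{eq:F1}
F(w)\asymp(1+|w|)^{p-2}|w|^2,\qquad w\in\C.
\end{equation}
If $p=1$, then $F(w)=(\im w)^2/(|1+w|+1+\re w)$ for $\re w>-1$. One reads off that, for $p=1$,
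\begin{equation}\label{eq:F2}
\begin{aligned}
&F(w)\le4|w|^2\ \text{ for all }w, &&F(w)\le(\im w)^2\ \text{ if }\re w\ge-\tfrac12,\\
&F(w)\ge\tfrac13(\im w)^2\ \text{ if }|w|\le\tfrac12,\qquad&&F(w)\ge2\ \text{ if }\re w\le-2 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lm:max}
Let $m\in\mathcal O(\Omega)\setminus\{0\}$ and let $S\subset\Omega$ be compact. There are a compact set $S'\subset\Omega\setminus\{m=0\}$ and a constant $C$ such that $\sup_S|g|^2\le C\int_{S'}|g|^2d\mu$ for all $g\in\mathcal O(\Omega)$.
\end{lemma}

\begin{proof}
Each point of $S$ is the centre of a closed affine disc in $\Omega$ on whose boundary circle $m$ has no zeros. The boundary circles of all small translates of this disc lie in a fixed compact subset of $\Omega\setminus\{m=0\}$. Apply the maximum principle on these discs, the mean-value inequality, and a finite covering of $S$.
\end{proof}

\subsection{The space $H_z$}
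Let $p>1$. By Lemma \ref{lm:max}, $\widetilde H_z:=\{g\in\mathcal O(\Omega):g(z)=0,\ \|g\|_z<\infty\}$ is a Hilbert space which embeds continuously in $\mathcal O(\Omega)$, and $H_z$ is the closure of $\widetilde H_z\cap A^p$ in it. Since $K_p(z)^{1/p}\|g\|_p$ is the norm of $g/m_z$ in $L^p(\nu_z)$, H\"older's inequality gives
\begin{equation}\label{eq:Holder}
K_p(z)^{1/p}\|g\|_p\le\|g\|_z\ \ (p\le2),\qquad K_p(z)^{1/p}\|g\|_p\ge\|g\|_z\ \ (p\ge2).
\end{equation}
In particular $H_z=\widetilde H_z$ for $p\le2$. The real quadratic form $Q_z$ is equivalent to $\|\cdot\|_z^2$. Hence the maximizer $g_{z,X}$ in \eqref{eq:sigma} is the Riesz representative of $g\mapsto\re Xg(z)$ with respect to $Q_z$. It is unique and $\mathbb R-$linear in $X$, and
\begin{equation}\label{eq:sigma2}
\sigma(z;X)=Q_z(g_{z,X})=\re Xg_{z,X}(z)=\sup_{g\in H_z\setminus\{0\}}\frac{(\re Xg(z))^2}{Q_z(g)}.
\end{equation}

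\section{Differentiability of $K_p(\zeta,z)$}

Fix $z\in\Omega$ and write $m=m_z$, $\nu=\nu_z$. For $z'$ near $z$ define
\[
\Theta(z'):=\log\frac{K_p(z')}{K_p(z)|m(z')|^p},\qquad h_{z'}:=\frac{m_{z'}}{m_{z'}(z)}-m,
\]
and for $h\in A^p$ with $h(z)=0$ put $I(h):=\int_\Omega F(h/m)\,d\nu$.

\begin{lemma}\label{lm:Theta}
Let $1\le p<\infty$. Then
\begin{equation}\label{eq:Theta}
\Theta(z')=\max_{h\in A^p,\ h(z)=0}\left\{p\log\Big|1+\frac{h(z')}{m(z')}\Big|-\log(1+I(h))\right\}\ge0,
\end{equation}
and the maximum is attained at $h_{z'}$. As $z'\to z$, we have $h_{z'}\to0$ in $\mathcal O(\Omega)$ and $I(h_{z'})\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:RPF}, $K_p(z)\|m+h\|_p^p=1+I(h)$. Now $K_p(z')\ge|(m+h)(z')|^p/\|m+h\|_p^p$, with equality when $m+h$ is a multiple of $m_{z'}$. This is \eqref{eq:Theta}. The last assertion follows from Lemma \ref{lm:basic}, since $1+I(h_{z'})=K_p(z)K_p(z')^{-1}|m_{z'}(z)|^{-p}$.
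\end{proof}

\begin{proposition}\label{prop:limit}
Let $1<p<\infty$. As $X\to0$,
\[
\Theta(z+X)=\frac p2\,\sigma(z;X)+o(|X|^2),\qquad h_{z+X}=g_{z,X}+o(|X|)\ \text{ in }\mathcal O(\Omega).
\]
\end{proposition}

\begin{proof}
Let $t_k\to0+$, $X_k\to X$ and $z_k:=z+t_kX_k$. It suffices to show that, along a subsequence, $t_k^{-2}\Theta(z_k)\to\frac p2\sigma(z;X)$ and $g_k:=h_{z_k}/t_k\to g_{z,X}$.

First let $g\in\widetilde H_z\cap A^p$ and $w=g/m$. By \eqref{eq:F1}, $t^{-2}F(tw)\le C(|w|^2+|w|^p)\in L^1(\nu)$ for $0<t\le1$. Hence $t^{-2}I(tg)\to\frac p2Q_z(g)$, by \eqref{eq:F0} and dominated convergence. Taking $h=t_kg$ in \eqref{eq:Theta}, we find that $\liminf t_k^{-2}\Theta(z_k)\ge p\re Xg(z)-\frac p2Q_z(g)$. Such $g$ are dense in $H_z$, so
\begin{equation}\label{eq:liminf}
\liminf t_k^{-2}\Theta(z_k)\ge\frac p2\,\sigma(z;X).
\end{equation}

Next put $I_k:=I(h_{z_k})$. On compact subsets of $\Omega\setminus\{m=0\}$ the quotient $h_{z_k}/m$ tends to $0$ uniformly. By \eqref{eq:F1} and Lemma \ref{lm:max}, for each compact $S\subset\Omega$ we get
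\begin{equation}\label{eq:coercive}
\sup_S|h_{z_k}|^2\le C_SI_k\qquad(k\gg1).
\end{equation}
Since $\Theta\ge0$, $I_k\to0$ and $h_{z_k}(z)=0$, it follows from \eqref{eq:Theta}, Cauchy's estimates and \eqref{eq:coercive} that
\[
I_k\le C|h_{z_k}(z_k)|\le Ct_kI_k^{1/2}.
\]
Thus $I_k\le Ct_k^2$, and after passing to a subsequence $g_k\to g$ in $\mathcal O(\Omega)$. Fatou's lemma and \eqref{eq:F0} yield
\[
\frac p2\,Q_z(g)\le\liminf t_k^{-2}I_k<\infty .
\]
We claim that $g\in H_z$. This is clear for $p\le2$, where $H_z=\widetilde H_z$. For $p>2$, \eqref{eq:F1} gives $\|g_k\|_z^2\le Ct_k^{-2}I_k\le C$. So $\{g_k\}$ is bounded in $H_z$, and $g$ is its weak limit.

Since $h_{z_k}(z_k)=t_k^2(Xg(z)+o(1))$, we conclude from \eqref{eq:Theta} that
\[
\limsup t_k^{-2}\Theta(z_k)\le p\re Xg(z)-\frac p2Q_z(g)\le\frac p2\,\sigma(z;X).
\]
By \eqref{eq:liminf} equality holds throughout. Therefore $g=g_{z,X}$.
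\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Main}]
The function $m_{z+X}$ is $m+h_{z+X}$ divided by its value at $z+X$, and this value is $1+Xm(z)+O(|X|^2)$. By Proposition \ref{prop:limit},
\begin{gather}
m_{z+X}=m+g_{z,X}-Xm(z)\,m+o(|X|)\quad\text{in }\mathcal O(\Omega),\label{eq:exp1}\\
\log K_p(z+X)=\log K_p(z)+p\re\log m(z+X)+\frac p2\,\sigma(z;X)+o(|X|^2).\label{eq:exp2}
\end{gather}
Since $g_{z,X}$ is $\mathbb R-$linear in $X$, \eqref{eq:exp1} proves \eqref{eq:first}. With Cauchy's estimates it also shows that $m_z(\zeta)$ and its $\zeta-$derivatives are differentiable functions on $\Omega\times\Omega$. By \eqref{eq:exp2}, $\log K_p$ is differentiable at each $z$, with derivative $p\re(Ym_z)(z)$ in the direction $Y$ (this is the gradient formula of \cite{CX2}). We have just seen that this expression is differentiable in $z$. So $K_p$ is twice differentiable and $K_p(\zeta,z)$ is differentiable. Comparing \eqref{eq:exp2} with Taylor's formula gives \eqref{eq:second}.
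\end{proof}

\section{Two-sided estimates for $\ddb\log K_p(z;X)$}\label{sec:Levi}

\begin{proof}[Proof of Theorem \ref{th:Levi}]
Add \eqref{eq:second} for $X$ and for $iX$. The first terms on the right cancel, and we obtain
\begin{equation}\label{eq:Leviformula}
\ddb\log K_p(z;X)=\frac p4\left\{\sigma(z;X)+\sigma(z;iX)\right\}.
\end{equation}
Let $k\in H_z$ represent the functional $g\mapsto Xg(z)$ with respect to the Hermitian product of $H_z$. Then $\|k\|_z=\beta:=\beta_p(z;X)$ and $Xk(z)=\beta^2$.

Write $k/m_z=a+ib$, and $g/m_z=u+iv$ for $g\in H_z$. Then
\[
2\re Xg(z)-Q_z(g)=\int_\Omega\left\{2ua+2vb-(p-1)u^2-v^2\right\}d\nu_z\le\int_\Omega\Big\{\frac{a^2}{p-1}+b^2\Big\}d\nu_z .
\]
For $iX$ the same bound holds with $a$ and $b$ interchanged. Thus $\sigma(z;X)+\sigma(z;iX)\le q\beta^2$, which is the upper estimate.

For the lower estimate we may assume $\beta>0$. Use $k$ and $ik$ in \eqref{eq:sigma2}. Since $Q_z(k)+Q_z(ik)=p\beta^2$, we get
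\[
\sigma(z;X)+\sigma(z;iX)\ge\frac{\beta^4}{Q_z(k)}+\frac{\beta^4}{Q_z(ik)}\ge\frac4p\,\beta^2 .
\]
The comparison with $B_p$ follows from \eqref{eq:Holder}.
\end{proof}

\section{Interior $C^2-$regularity of $K_p(z)$ $(1<p\le2)$}

In this section $\omega=1$, and $\Omega,\rho,P$ are as in Theorem \ref{th:C2}. We use two known results. The first is Josefson's theorem \cite{Jo}: every pluripolar set in $\C^n$ lies in $\{v=-\infty\}$ for some $v\in PSH(\C^n)$, $v\not\equiv-\infty$. The second is the following form of the Donnelly-Fefferman estimate (cf. \cite{DF,Be,Bl}).

\begin{theorem}\label{th:DF}
Let $\Omega$ be pseudoconvex, $\varphi$ psh on $\Omega$, and $\psi$ a smooth function with $i\partial\psi\wedge\bar\partial\psi\le\ddb\psi$. Let $\alpha$ be a smooth $\bar\partial-$closed $(0,1)-$form with $i\bar\alpha\wedge\alpha\le A\,\ddb\psi$, where $A\ge0$ is a locally bounded function and $\int_\Omega Ae^{-\varphi}<\infty$. Then $\bar\partial u=\alpha$ has a solution with $\int_\Omega|u|^2e^{-\varphi}\le C_0\int_\Omega Ae^{-\varphi}$, where $C_0$ is a numerical constant.
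\end{theorem}

\begin{proposition}\label{prop:approx}
Let $1<p\le2$, $z_k\to z$ in $\Omega$, and $g\in H_z$. There are $g_k\in H_{z_k}$ such that $g_k\to g$ in $\mathcal O(\Omega)$ and $Q_{z_k}(g_k)\to Q_z(g)$.
\end{proposition}

\begin{proof}
Write $m=m_z$, $m_k=m_{z_k}$, $\Omega'=\Omega\setminus\{m=0\}$, and
\[
Wf:=|m|^{p/2}f/m,\qquad W_kf:=|m_k|^{p/2}f/m_k.
\]
Let $\lambda$ be the finite measure $|Wg|^2dV$ on $\Omega$, and fix $\varepsilon>0$.

Put $\psi_1:=-\log(-\rho)$ and choose $T$ with $\lambda(\{\psi_1\ge T\})<\varepsilon$. Let $L$ be the closure in $\C^n$ of $\{\psi_1\le T+1\}$. Then $L\cap\partial\Omega\subset P$, so the compact set $Z:=L\setminus\Omega'$ is pluripolar. Take $v_0\in PSH(\C^n)$, $v_0\not\equiv-\infty$, with $v_0=-\infty$ on $Z$ and $v_0<-1$ near $\overline\Omega$. Choose $S$ with $\lambda(\{v_0\le-e^S\})<\varepsilon$. The standard regularizations of $v_0$ decrease to $v_0$, so one of them, say $v\ge v_0$, is negative on $\overline\Omega$ and satisfies $v<-e^{S+1}$ on $Z$. Put $\psi_2:=-\log(-v)$.

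Fix a smooth function $0\le\theta\le1$ with $\theta=1$ on $(-\infty,0]$ and $\theta=0$ on $[1,\infty)$. Define
\[
\chi:=\theta(\psi_1-T)\,\theta(-\psi_2-S),\qquad \psi:=(\psi_1+\psi_2)/2 .
\]
The support of $\chi$ lies in $L':=L\cap\{v\ge-e^{S+1}\}$, which is a compact subset of $\Omega'$. Moreover $\chi=1$ outside $G:=\{\psi_1\ge T\}\cup\{\psi_2\le-S\}$, and $\lambda(G)<2\varepsilon$. Since $i\partial\psi_j\wedge\bar\partial\psi_j\le\ddb\psi_j$ for $j=1,2$, we have
\[
i\partial\psi\wedge\bar\partial\psi\le\ddb\psi,\qquad i\partial\chi\wedge\bar\partial\chi\le C\,\mathbf 1_{G\cap L'}\,\ddb\psi,
\]
with $C$ depending only on $\theta$. Apply Theorem \ref{th:DF} with $\alpha=g\bar\partial\chi$ and the psh function $\varphi=(2-p)\log|m_k|$. Since $m_k\to m$ uniformly on $L'$, we get for large $k$ a solution $u_k$ with
\[
\int_\Omega|W_ku_k|^2\le CC_0\int_{G\cap L'}|g|^2|m_k|^{p-2}\le3CC_0\,\varepsilon .
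\]
The functions $f_k:=\chi g-u_k$ are holomorphic on $\Omega$. Also $W_k(\chi g)\to W(\chi g)$ in $L^2(\Omega)$, and $\|W(\chi g)-Wg\|_2^2\le2\varepsilon$. Hence $\limsup\|W_kf_k-Wg\|_2\le C'\sqrt\varepsilon$, with $C'$ independent of $\varepsilon$.

A diagonal argument now gives $f_k\in\mathcal O(\Omega)$ with $W_kf_k\to Wg$ in $L^2(\Omega)$. Then $f_k\to g$ in $L^2_{\rm loc}(\Omega')$, and so in $\mathcal O(\Omega)$ by Lemma \ref{lm:max}. In particular $f_k(z_k)\to0$. Thus $g_k:=f_k-f_k(z_k)m_k$ lies in $\widetilde H_{z_k}=H_{z_k}$ and has the same two convergence properties. Finally,
\[
Q_{z_k}(g_k)=K_p(z_k)\int_\Omega\left\{(p-1)(\re W_kg_k)^2+(\im W_kg_k)^2\right\}\longrightarrow Q_z(g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C2}]
Let $z_k\to z$. Proposition \ref{prop:approx} gives $\liminf\sigma(z_k;X)\ge\sigma(z;X)$. Put $G_k:=g_{z_k,X}$. By \eqref{eq:sigma2}, Cauchy's estimates and \eqref{eq:Holder},
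\[
\|G_k\|_{z_k}^2\le C|XG_k(z_k)|\le C\|G_k\|_p\le C\|G_k\|_{z_k}.
\]
So $\{G_k\}$ is bounded in $A^p$. Suppose a subsequence converges to $G$ in $\mathcal O(\Omega)$. Then $G(z)=0$, and along the subsequence $Q_z(G)\le\liminf Q_{z_k}(G_k)<\infty$ by Fatou's lemma. Thus $G\in\widetilde H_z=H_z$ and
\[
\sigma(z;X)\le\limsup\sigma(z_k;X)\le2\re XG(z)-Q_z(G),
\]
which forces $G=g_{z,X}$. Hence $g_{z,X}$ and $\sigma(z;X)$ are continuous in $z$, and the theorem follows from \eqref{eq:first} and \eqref{eq:second}.
\end{proof}

\section{Interior irregularity of $K_p(z)$}

Here we prove Theorem \ref{th:irregular}. We write $\D_R=\{|\zeta|<R\}\subset\C$ and $\D=\D_1$. The usual Hartogs construction reduces everything to one variable.

\begin{lemma}\label{lm:Hartogs}
Let $D\subset\C\setminus\{0\}$ be a bounded domain, and let $\omega$ be a lower semicontinuous weight on $D$ such that $|\zeta|^{kp}\omega$ is bounded for some integer $k\ge0$. Let $K$ be the $p-$Bergman kernel of $(D,\omega)$. For $n\ge2$, the $p-$Bergman kernel of the bounded domain
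\[
\Omega:=\{(\zeta,w)\in D\times\C^{n-1}:|w|^{2n-2}<|\zeta|^{kp}\omega(\zeta)\}
\]
satisfies $K_p((z,0))=c_n|z|^{-kp}K(z)$. If $k=0$, $D$ is hyperconvex and $-\log\omega$ is continuous and subharmonic, then $\Omega$ is hyperconvex.
\end{lemma}

\begin{proof}
The mean-value inequality on the fibres gives
\[
\int_\Omega|f|^p\ge c_n^{-1}\int_D|\zeta^kf(\zeta,0)|^p\omega,
\]
with equality if $f$ is independent of $w$. This proves the formula. If $\rho_D$ is a negative continuous subharmonic exhaustion of $D$, then $\max\{\rho_D(\zeta),|w|^{2n-2}/\omega(\zeta)-1\}$ is a negative continuous psh exhaustion of $\Omega$.
\end{proof}

All pairs $(D,\omega)$ below are invariant under conjugation. By uniqueness, $m_x(\bar\zeta)=\overline{m_x(\zeta)}$ for real $x$. We abbreviate $\beta(x):=\beta_p(x;\partial/\partial\zeta)$.

\subsection{A weight for $1\le p<2$}
For $j\ge1$ put $a_j=4^{-j}$, $r_j=a_j^{2/(2-p)}$ and $\Delta_j=\{|\zeta-a_j|<r_j\}$. Define
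\[
\omega:=(1+|\zeta|^2)^{-1-p}+\sum_{j\ge1}\frac{ja_j}{\pi r_j^2}\,\mathbf 1_{\Delta_j}.
\]
The $j-$th term of the sum has mass $ja_j$, so $\omega$ is a weight on $\C$. It is lower semicontinuous, and $|\zeta|^{kp}\omega$ is bounded near $0$ for large $k$.

A function in $A^p(\D_R\setminus\{0\},\omega)$ has at most a simple pole at $0$, because $\omega$ is bounded below there. The pole is absent because $\sum ja_j^{1-p}=\infty$. So this space equals $A^p(\D_R,\omega)$. By Lemma \ref{lm:Hartogs}, it is enough to find an irregular point $x_*\ne0$ for the kernel of $(\D_R,\omega)$, for some $R<\infty$.

The space $A^p(\C,\omega)$ consists of the polynomials of degree $\le1$. By Montel's theorem and Fatou's lemma we have the following fact.
\begin{itemize}
\item[$(*)$] If $R\to\infty$ and $f_R\in A^p(\D_R,\omega)$ have bounded norms, then a subsequence converges locally uniformly to a polynomial of degree $\le1$.
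\end{itemize}

For $(\C,\omega)$ and $\xi>0$ we have $m_\xi=(1-s)\zeta/\xi+s$, where the real number $s=m_\xi(0)$ minimizes the convex function $\int|(1-s)\zeta/\xi+s|^p\omega$. The derivative of this function at $s=0$ is
\[
p\,\xi^{1-p}\int_\C|\zeta|^{p-2}\Big(\re\zeta-\frac{|\zeta|^2}\xi\Big)\omega .
\]
The discs $\Delta_j$ lie in the right half-plane, so $\int|\zeta|^{p-2}(\re\zeta)\,\omega>0$. We fix $\xi>1$ so large that the derivative is positive. Then $m_\xi(0)<0$. By $(*)$, Fatou's lemma and uniqueness, the minimizer at $\xi$ for $(\D_R,\omega)$ converges to this $m_\xi$ as $R\to\infty$, so it too is negative at $0$ for large $R$.

From now on we work on $(\D_R,\omega)$ with $R$ large, and constants do not depend on $R$ or $j$. Since $\|m_x\|_p^p\le\int_\C\omega$, the functions $m_x$, $0\le x\le\xi$, are uniformly Lipschitz on $\D_{\xi+1}$, and $K_p(x)\asymp1$.

For large $j$ we have $m_\xi(a_j)<0$, while $m_{a_j}(a_j)=1$. Hence there is $x_j\in(a_j,\xi)$ with $m_{x_j}(a_j)=0$. Let $x_*=x_*(R)$ be a limit point of $\{x_j\}$ and put $m:=m_{x_*}$. Then $m(0)=0$, and the Lipschitz bound gives
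\begin{equation}\label{eq:xstar}
c\le x_j,x_*\le\xi,\qquad|m(\zeta)|\le C|\zeta|\ \text{ on }\D,\qquad|m_{x_j}|\le Cr_j\ \text{ on }\Delta_j .
\end{equation}
Put $w:=1-x_*/\zeta$. Then $mw\in A^p(\D_R,\omega)$ and $mw$ vanishes at $x_*$.

\subsection{The case $1<p<2$}

\begin{proof}[Proof of Theorem \ref{th:irregular} $(2)$]
Since $\sum ja_j^{p-1}<\infty$, \eqref{eq:xstar} implies
\[
\|mw\|_{x_*}^2=K_p(x_*)\int_{\D_R}|m|^p|w|^2\omega\le C+C\int_\D|\zeta|^{p-2}\omega\le C.
\]
As $(mw)'(x_*)=1/x_*$, we get $\beta(x_*)\ge c>0$.

We claim that $\limsup_j\beta(x_j)$ tends to $0$ as $R\to\infty$. Otherwise there are $\varepsilon>0$, sequences $R\to\infty$ and $j=j(R)\to\infty$, and functions $g\in H_{x_j}$ with $\|g\|_{x_j}\le1$ and $|g'(x_j)|\ge\varepsilon$. By \eqref{eq:xstar} and the mean-value inequality,
\[
1\ge c\,r_j^{p-2}\int_{\Delta_j}|g|^2\omega\ge c\,j\,a_j^{-1}|g(a_j)|^2,
\]
so $g(a_j)\to0$. By \eqref{eq:Holder} and $(*)$, a subsequence of the functions $g$ converges to a polynomial of degree $\le1$. It vanishes at $0$ and at a limit point of the $x_j$, which is positive. So it is zero, contradicting $|g'(x_j)|\ge\varepsilon$.

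By Theorem \ref{th:Levi}, the Levi form of $\log K_p$ is discontinuous at $x_*$ when $R$ is large.
\end{proof}

\subsection{The case $p=1$}

\begin{proof}[Proof of Theorem \ref{th:irregular} $(1)$]
We use Lemma \ref{lm:Theta} at $z=x_*$, approaching first from the left and then from the right. Note that now $r_j=a_j^2$.

Let $-1/2<s<0$. On $\Delta_j$ we have $\re(sw)\ge s$ and $|\im(sw)|\le C|s|$, so $F(sw)\le Cs^2$ by \eqref{eq:F2}. Outside the discs $\Delta_j$ we use $F(sw)\le4s^2|w|^2$ and \eqref{eq:xstar}. Altogether $I(smw)\le C_1s^2$. Take $h=\eta t\,mw$ in \eqref{eq:Theta}, with $t<0$ and $\eta=1/(2C_1\xi)$. Since $w(x_*+t)=t/(x_*+t)$, we get
\begin{equation}\label{eq:left}
\liminf_{t\to0-}t^{-2}\Theta(x_*+t)\ge\eta/\xi-C_1\eta^2=:2c_0>0 .
\end{equation}

Suppose that $K_1$ is twice differentiable at $x_*(R)$ for a sequence $R\to\infty$. Since $\Theta\ge0=\Theta(x_*)$, the two-sided limit of $t^{-2}\Theta(x_*+t)$ then exists, and it is at least $2c_0$. For each $R$ choose $0<t<1/R$ so small that, with $x=x_*+t$ and $h=h_x$,
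\[
\Theta(x)\ge c_0t^2,\qquad|h|\le1/R\ \text{ on }\D_{R-1}.
\]
By $(*)$ we may assume that $x_*\to x_\infty>0$ and $m\to\zeta/x_\infty$ locally uniformly.

The number $h(x)$ is real and small, and $m(x)\to1$. So $\Theta(x)>0$ implies $h(x)>0$. Put $\tau:=h(x)/t$, which tends to $0$ by Cauchy's estimates. From \eqref{eq:Theta} we get $c_0t^2\le2t\tau$ and $I(h)\le2t\tau$. Hence
\begin{equation}\label{eq:Itau}
I(h)\le C\tau^2 .
\end{equation}

Let $g:=h/\tau$, so that $g(x_*)=0$ and $g(x_*+t)=t$. On each compact set $S\subset\C\setminus\{0\}$ we have $h/m\to0$ uniformly. By \eqref{eq:F2} and \eqref{eq:Itau},
\[
\int_S\Big(\im\frac gm\Big)^2|m|\,\omega\le C\qquad(R\gg1),
\]
with $C$ independent of $S$. As in the treatment of $p=1$ in \cite{CX2}, the imaginary part controls the whole function. Indeed, the harmonic functions $\im(g/m)$ are locally bounded on $\C\setminus\{0\}$, hence so are the derivatives $(g/m)'$, and $g/m$ vanishes at $x_*$. By the maximum principle the functions $g$ are locally bounded on $\C$. A subsequence therefore converges to an entire function $G$ with real Taylor coefficients, such that
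\[
G(x_\infty)=0,\qquad G'(x_\infty)=1,\qquad\int_{|\zeta|>1}\Big(\im\frac G\zeta\Big)^2|\zeta|^{-3}<\infty .
\]
Parseval's formula on circles shows that $\deg G\le1$. Thus $G=\zeta-x_\infty$.

Choose $j=j(R)$ with $\tau x_\infty^2/16<a_j\le\tau x_\infty^2/4$. Then $j\to\infty$. Uniformly on $\Delta_j$ we have
\[
m=\frac{a_j}{x_\infty}(1+o(1)),\qquad\frac hm=-\frac{\tau x_\infty^2}{a_j}(1+o(1)).
\]
So $\re(h/m)\le-2$ on $\Delta_j$, and \eqref{eq:F2} gives
\[
I(h)\ge2\nu_{x_*}(\Delta_j)\ge c\,ja_j^2\ge c\,j\tau^2 .
\]
This contradicts \eqref{eq:Itau}. Hence $K_1$ is not twice differentiable at $x_*$ when $R$ is large.
\end{proof}

\subsection{The case $p>2$}
Let $q=p/(p-1)<2$, and fix $0<\gamma\le1/8$ with $2\gamma^{2-q}<1$. Let $E\subset[0,1]$ be the Cantor set generated by the maps $s\mapsto\gamma s$ and $s\mapsto1-\gamma+\gamma s$. It contains $0$ and the points $a_j:=\gamma^j$. Put
\[
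\Delta_j:=\{|\zeta-a_j|<a_j/2\},\qquad\delta_j:=a_j^{3p},\qquad e_j:=\frac1{\zeta-a_j}.
\]
The discs $\Delta_j$ are disjoint, and $|e_j|\le3/|\zeta|$ outside $\Delta_j$. For a large integer $N$ define
\begin{gather*}
D_N:=\D_N\setminus E,\qquad\omega_0:=\frac{|\zeta|^{p-2}(1+|\zeta|^2+\re\zeta)}{(1+|\zeta|^2)^{2+p/2}},\\
\omega_N:=\omega_0\prod_{j\ge N}\min\Big\{1,\frac{2|\zeta-a_j|}{a_j}\Big\}^{p-2+\delta_j}.
\end{gather*}
Below, all indices $i,j,l$ are $\ge N$, and constants depend only on $p$ and $\gamma$.

The set $E$ is self-similar and has positive capacity, so each of its points is regular by Wiener's criterion (cf. \cite{Ra}). Hence $D_N$ is hyperconvex. Since $1+|\zeta|^2+\re\zeta\ge(1+|\zeta|^2)/2$, we have on $\C\setminus\{0\}$
\[
-\frac{\partial^2\log\omega_0}{\partial\zeta\partial\bar\zeta}=\frac{2+p/2}{(1+|\zeta|^2)^2}-\frac{3/4}{(1+|\zeta|^2+\re\zeta)^2}>0 .
\]
So $-\log\omega_N$ is continuous and subharmonic on $D_N$, and $\omega_N$ is bounded. By Lemma \ref{lm:Hartogs}, it suffices to show that the kernel of $(D_N,\omega_N)$ is not $C^2$ for some $N$.

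We have $\omega_0\asymp|\zeta|^{p-2}$ on $\D$ and $\omega_0\asymp|\zeta|^{-4}$ outside $\D$. Integration in polar coordinates gives
\begin{equation}\label{eq:moments}
M_0:=\int_\C\omega_0=\frac{2\pi}p,\qquad\int_\C\frac{\omega_0}\zeta=\frac{M_0}{p+2},\qquad\int_\C\frac{\omega_0}{\zeta^2}=0 .
\end{equation}
Also, since $a_j^{\delta_j}\asymp1$,
\begin{equation}\label{eq:Lambda}
\omega_N\asymp|\zeta-a_j|^{p-2+\delta_j}\ \text{ on }\Delta_j,\qquad\Lambda_j:=\int_{\Delta_j}|e_j|^p\omega_N\asymp\frac1{\delta_j}.
\end{equation}
In particular $e_j\in A^p(D_N,\omega_N)$.

\begin{lemma}\label{lm:structure}
Every $f\in A^p(D_N,\omega_N)$ has the form $f=f^0+\sum_jc_je_j$, where $f^0\in\mathcal O(\D_N)$ and $|c_j|\le Ca_j^3\|f\|_p$.
\end{lemma}

\begin{proof}
Near a point of $E$ other than $0$ and the $a_j$, $j\ge N$, the function $f$ lies in unweighted $L^p$. Covering $E$ by $2^k$ intervals of length $\gamma^k$, we get cut-off functions $\chi_k$, equal to $1$ near $E$, with shrinking supports and $\|\nabla\chi_k\|_q^q\le C(2\gamma^{2-q})^k\to0$. Hence $\bar\partial f=0$ across $E$ near such a point, and $f$ extends holomorphically.

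By \eqref{eq:Lambda}, $f$ has at most a simple pole at $a_j$. Let $c_j$ be the residue. The mean-value inequality for $|(\zeta-a_j)f|^p$ gives $|c_j|^p\le C\delta_j\|f\|_p^p$, which is the stated bound.

Thus $f^0:=f-\sum c_je_j$ is holomorphic on $\D_N\setminus\{0\}$. On the circles $|\zeta|=2a_j$ the sum is bounded, and the mean-value inequality gives
\[
|f|^p\le Ca_j^{-p}\int_{|\zeta|<3a_j}|f|^p\omega_N=o(a_j^{-p}),\qquad j\to\infty.
\]
So the Laurent coefficients of $f^0$ of negative index vanish.
\end{proof}

The lemma and the maximum principle yield the following fact.
\begin{itemize}
\item[$(**)$] Let $N\to\infty$. Suppose that $f_N\in A^p(D_N,\omega_N)$ have residues with $\sum_j|c_j|\to0$. Suppose also that for some $s\ge2$ and every compact $S\subset\C\setminus\{0\}$ we have $\limsup\int_S|f_N|^s\omega_0\le C$, with $C$ independent of $S$. Then, along a subsequence, $f_N^0$ tends to a constant in $\mathcal O(\C)$, and $f_N$ tends to the same constant locally uniformly on $\C\setminus\{0\}$.
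\end{itemize}
Indeed, the limit is an entire function in $L^s(\omega_0)$, and $\int_{|\zeta|>1}|\zeta|^{s-4}=\infty$.

Let $J:=[p+1,p+3]$. For $x\in J$ write $m_x=m_x^0+\sum c_j(x)e_j$. We have $\|m_x\|_p^p\le M_0$, so $(**)$ and Fatou's lemma show that, as $N\to\infty$,
\begin{equation}\label{eq:mlimit}
m_x^0\to1\ \text{ in }\mathcal O(\C),\qquad K_p(x)^{-1}\to M_0,\qquad|c_j(x)|\le Ca_j^3,
\end{equation}
uniformly for $x\in J$. In particular $|m_x|\le C$ on $\D\setminus\bigcup\Delta_j$, and $|m_x-c_je_j|\le C$ on $\Delta_j$. The $c_j(x)$ are real and continuous in $x$, and so are
\[
b_j(x):=\Lambda_j|c_j(x)|^{p-2}c_j(x).
\]

\begin{lemma}\label{lm:b}
As $N\to\infty$, uniformly for $x\in J$ and $j\ge N$,
\[
b_j(x)=\frac{M_0}x-\frac{M_0}{p+2}+o(1),\qquad\frac{b_j(x)-b_{j+1}(x)}{a_j-a_{j+1}}=\frac{M_0}{x^2}+o(1).
\]
\end{lemma}

\begin{proof}
Let $\phi(s):=|s|^{p-2}\bar s$, and put
\[
U:=\phi(m_x)\,\omega_N,\qquad U_j:=\phi(c_je_j)\,\omega_N\mathbf 1_{\Delta_j},\qquad U_*:=U-\sum U_j .
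\]
On $\Delta_j$, both $|U_*|$ and $|m_x|^{p-2}\omega_N$ are at most
\[
C(1+|c_je_j|)^{p-2}\omega_N\le C(|\zeta-a_j|+|c_j|)^{p-2}\le C|\zeta|^{p-2}.
\]
Therefore
\begin{equation}\label{eq:Ustar}
|U_*|+|m_x|^{p-2}\omega_N\le C|\zeta|^{p-2}\ \text{ on }\D .
\end{equation}
Moreover
\begin{equation}\label{eq:Uj}
\int U_je_j=b_j,\qquad\int|U_j|\le C|c_j|^{p-1}a_j\le Ca_j^4 .
\end{equation}

We claim that
\begin{equation}\label{eq:Ulimit}
\int U_*e_j\to\frac{M_0}{p+2},\qquad\int U_*e_je_{j+1}\to0 .
\end{equation}
By \eqref{eq:mlimit}, along any choice of $x$ and $j\ge N$ the integrands tend pointwise to $\omega_0/\zeta$ and $\omega_0/\zeta^2$. By \eqref{eq:Ustar}, the discs $\Delta_j$ and $\Delta_{j+1}$ contribute $O(a_j^{p-2})$. On the rest of $\D$ the integrands are dominated by the integrable function $C|\zeta|^{p-4}$. For $T\ge1$ the region $|\zeta|>T$ contributes at most $C(\int_{|\zeta|>T}\omega_0)^{1/p}$, by H\"older's inequality. So \eqref{eq:Ulimit} follows from \eqref{eq:moments}.

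The reproducing formula \eqref{eq:RPF} reads $\int Uf=f(x)/K_p(x)$. First take $f=e_j$. By \eqref{eq:Uj}, $\sum_{i\ne j}\int|U_ie_j|\le C\sum a_i^3=o(1)$, and we obtain the first assertion.

Next take $f=e_je_{j+1}=(e_j-e_{j+1})/(a_j-a_{j+1})$. By \eqref{eq:Uj},
\[
\int(U_j+U_{j+1})f=\frac{b_j-b_{j+1}}{a_j-a_{j+1}}+O(a_j^2),\qquad\sum_{i\ne j,j+1}\int|U_if|\le C\sum a_i^2=o(1).
\]
Together with \eqref{eq:mlimit} and \eqref{eq:Ulimit}, this gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:irregular} $(3)$]
Let $N$ be large. By Lemma \ref{lm:b}, each $b_j$ changes sign on $J$, so $c_j(x_j)=0$ for some $x_j\in J$. Let $x_*=x_*(N)$ be a limit point of $\{x_j\}$.

We first bound $\beta(x_j)$ from below. Put $g:=e_j-e_j(x_j)$. Since $c_j(x_j)=0$, the function $m_{x_j}$ is bounded by $C$ on $\Delta_j$. Hence \eqref{eq:Lambda} gives
\[
\int_{\Delta_j}|m_{x_j}|^{p-2}|g|^2\omega_N\le C\int_{\Delta_j}|\zeta-a_j|^{p-4}\le C .
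\]
On $\D\setminus\Delta_j$ the integrand is at most $C|\zeta|^{p-4}$, by \eqref{eq:Ustar}. Outside $\D$ the function $g$ is bounded, and H\"older's inequality applies. Thus $\|g\|_{x_j}\le C$. As $|g'(x_j)|\ge(p+3)^{-2}$, we get
\begin{equation}\label{eq:betaj}
\beta(x_j)\ge c>0\qquad\text{for all }j\ge N.
\end{equation}

Now consider $x_*$. By the second assertion of Lemma \ref{lm:b}, $b_j-b_l\ge ca_j$ on $J$ whenever $l>j$. Evaluate this at $x_l$ and let $x_l\to x_*$ along a subsequence. We obtain $b_j(x_*)\ge ca_j$, that is,
\[
|c_j(x_*)|^{p-1}\ge c\,a_j\delta_j\qquad\text{for all }j\ge N.
\]
Let $g\in A^p(D_N,\omega_N)$ satisfy $g(x_*)=0$ and $\|g\|_{x_*}\le1$, and let $d_j$ be its residues. The function $|(\zeta-a_j)m_{x_*}|^{p-2}|(\zeta-a_j)g|^2$ is subharmonic on $\Delta_j$. By \eqref{eq:Lambda} and the mean-value inequality, $|c_j(x_*)|^{p-2}|d_j|^2\le C\delta_j$. Hence
\[
|d_j|^2\le C\delta_j(a_j\delta_j)^{-\frac{p-2}{p-1}}\le C\delta_j^{\frac1{p-1}}a_j^{-1}\le Ca_j^2 .
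\]
So $\sum|d_j|\le Ca_N$. Since $m_{x_*}\to1$ locally uniformly on $\C\setminus\{0\}$, fact $(**)$ applies with $s=2$ to any sequence of such functions $g$. Every limit is constant, so $g'(x_*)\to0$. These functions are dense in the unit ball of $H_{x_*}$, and therefore $\beta(x_*)\to0$ as $N\to\infty$.

Combining this with \eqref{eq:betaj} and Theorem \ref{th:Levi}, we see that the Levi form of $\log K_p$ is discontinuous at $x_*$ when $N$ is large.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGS} S. Bao, Q. Guan and X. Sun, \emph{On the $p$-Bergman kernel with respect to a functional $\xi$}, arXiv:2510.13144.

\bibitem{BD} E. Bedford and J.-P. Demailly, \emph{Two counterexamples concerning the pluri-complex Green function in $\C^n$}, Indiana Univ. Math. J. \textbf{37} (1988), 865--867.

\bibitem{Be} B. Berndtsson, \emph{The extension theorem of Ohsawa-Takegoshi and the theorem of Donnelly-Fefferman}, Ann. Inst. Fourier \textbf{46} (1996), 1083--1094.

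\bibitem{Bl} Z. B\l ocki, \emph{The Bergman metric and the pluricomplex Green function}, Trans. Amer. Math. Soc. \textbf{357} (2005), 2613--2625.

\bibitem{Ch} B.-Y. Chen, \emph{Parameter dependence of the Bergman kernels}, arXiv:1506.01146.

\bibitem{CX1} B.-Y. Chen and Y. Xiong, \emph{Some properties of the $p-$Bergman kernel and metric}, arXiv:2208.01915.

\bibitem{CX2} B.-Y. Chen and Y. Xiong, \emph{Regularity of the $p-$Bergman kernel}, arXiv:2302.06877.

\bibitem{CY} B.-Y. Chen and C.-W. Yang, \emph{On the zero-order Bergman theory}, arXiv:2612.16529.

\bibitem{CZ} B.-Y. Chen and L. Zhang, \emph{On the $p-$Bergman theory}, Adv. Math. \textbf{405} (2022), 108516.

\bibitem{DF} H. Donnelly and C. Fefferman, \emph{$L^2$-cohomology and index theorem for the Bergman metric}, Ann. of Math. \textbf{118} (1983), 593--618.

\bibitem{Jo} B. Josefson, \emph{On the equivalence between locally polar and globally polar sets for plurisubharmonic functions on $\C^n$}, Ark. Mat. \textbf{16} (1978), 109--115.

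\bibitem{KR} N. Kerzman and J.-P. Rosay, \emph{Fonctions plurisousharmoniques d'exhaustion born\'ees et domaines taut}, Math. Ann. \textbf{257} (1981), 171--184.

\bibitem{Ki} C. O. Kiselman, \emph{How smooth is the shadow of a smooth convex body?}, J. London Math. Soc. \textbf{33} (1986), 101--109.

\bibitem{Li} Y. Li, \emph{On several problems in $p$-Bergman theory}, arXiv:2309.04143.

\bibitem{Ra} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{Re} M. Rees, \emph{Teichm\"uller distance for analytically finite surfaces is $C^2$}, Proc. London Math. Soc. \textbf{85} (2002), 686--716.

\bibitem{Ro} R. T. Rockafellar, \emph{Generalized second derivatives of convex functions and saddle functions}, Trans. Amer. Math. Soc. \textbf{322} (1990), 51--77.

\end{thebibliography}

\end{document}
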